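\documentclass{article}
\usepackage[scale=0.7]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Competitive exclusion in\\ the two-type contact process on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the two-type contact process, individuals die at rate~1, and those of type~$i$ give birth onto each vacant neighbouring vertex at rate~$\lambda_i$. Suppose that $\lambda_1>\lambda_2$ and that type~1 is supercritical. We prove that on the random $d$-regular graph, from any initial configuration, one type disappears within time $O(\log n)$. The survivor is type~1 with high probability whenever its initial size diverges, and with probability bounded away from zero if it starts from one vertex. This includes rates at which the types coexist on the limiting tree. For arbitrary connected graphs and arbitrary birth rates, we bound the mean coexistence time by the exponential of a degree-weighted diameter. This gives exclusion in polynomial time on Erd\H{o}s--R\'enyi and scale-free graphs.
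\end{abstract}

\section{Introduction and results}

The contact process is the standard stochastic model of an infection that leaves no immunity behind. An infected vertex of a graph heals at rate~$1$, and until then it infects each neighbour at rate~$\lambda$. We refer to \cite{Lig} for its general theory.

Neuhauser's \emph{two-type contact process} \cite{Neu} describes two such infections when a host can carry only one at a time. A configuration $\xi\in\{0,1,2\}^V$ records whether each vertex is vacant or holds an individual of type~$1$ or~$2$. Individuals die at rate~$1$, and a vacant vertex acquires type~$i$ at rate $\lambda_i$ times its number of type-$i$ neighbours. We always take $\lambda_1\ge\lambda_2>0$, and write $\cS_t$ and $\cW_t$ for the sets held at time~$t$ by type~$1$ (strong) and type~$2$ (weak). The \emph{coexistence time} is
\[
\tau:=\inf\{t\ge0:\ \cS_t=\varnothing\text{ or }\cW_t=\varnothing\}.
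\]

The competitive exclusion principle predicts that any advantage, however small, lets the strong type eliminate the weak one. For viruses on networks this goes by the name ``winner takes all'', after Prakash, Beutel, Rosenfeld and Faloutsos \cite{PBRF}, who derived it on general graphs for the mean-field differential equations. The Markov process itself has been studied by simulation \cite{BKM}, and Lopes and Luczak \cite{LL} solved the homogeneously mixing case: there the weak strain lasts for a logarithmic time and the strong one for an exponential time. To our knowledge, it has remained open whether the same happens on a sparse random graph.

Infinite graphs offer conflicting evidence. On $\mathbb Z^d$, exclusion was proved in increasing generality in \cite{Neu,DN,MPV}. Sparse random graphs, however, are locally trees. On the $d$-regular tree $\T_d$, Cox and Schinazi \cite{CS} proved local exclusion when the larger rate is in the strong survival phase. They also showed that unequal rates \emph{coexist}, in a non-homogeneous equilibrium, when both lie in the weak survival phase. That phase matters on finite graphs: a single type survives exponentially long on the random $d$-regular graph as soon as its rate exceeds $\lambda_c(\T_d)$, the threshold for global survival on the tree \cite{MV,LS}.

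Our first theorem settles the question on the random regular graph. It requires no lower bound on the gap between the rates, and no assumption on the initial configuration.

\begin{theorem}\label{thm_regular}
Let $d\ge3$, $\lambda_1>\lambda_2$ and $\lambda_1>\lambda_c(\T_d)$, and let $G_n$ be a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even. There are $c,C>0$ for which, with probability tending to~$1$, the process on $G_n$ satisfies
\begin{equation}\label{eq_exclusion}
\P(\tau>C\log n)\le \frac1n
\end{equation}
and
\begin{equation}\label{eq_winner}
\P\big(\cW_{C\log n}=\varnothing,\ \cS_{\exp(cn)}\ne\varnothing\big)\ge1-e^{-c|\cS_0|}-\frac1n
\end{equation}
for every initial configuration.
\end{theorem}

In particular, a single strong individual has a probability bounded away from zero of replacing a weak type that holds all the other vertices.

\begin{remark}
The order $\log n$ is optimal. If each type starts from at least $n^\gamma$ vertices, then with high probability each has an initial individual still alive at time $\frac\gamma2\log n$. If $\lambda_2<\lambda_1\le\lambda_c(\T_d)$, the weak type is subcritical even without competition, which is the setting of \cite[Theorem 1.2(a)]{MV}.
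\end{remark}

The second theorem applies to every graph and allows equal rates. Here graphs may have parallel edges, which transmit separately and are counted in the degree, but no loops. For a finite connected graph $G$, define the \emph{weighted diameter}
\[
\Delta(G):=\max_{x,y}\ \min_{\pi}\ \sum_{v\in\pi}\log(1+\deg v),
\]
where $\pi$ runs over self-avoiding paths from $x$ to $y$, endpoints included.

\begin{theorem}\label{thm_general}
For each $\lambda_2>0$ there is $C>0$ such that
\[
\E[\tau]\le\exp\{C\Delta(G)\}
\]
for all $\lambda_1\ge\lambda_2$, all finite connected graphs $G$ with at least two vertices, and all initial configurations.
\end{theorem}

On the usual sparse network models the weighted diameter is logarithmic, even when there are vertices of polynomial degree. This gives our last theorem.

\begin{theorem}\label{thm_networks}
Let $G_n$ be one of the following:
\begin{itemize}
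\item[$\mathrm{(i)}$] the largest component of the Erd\H{o}s--R\'enyi graph $G(n,a/n)$, with $a>1$;
\item[$\mathrm{(ii)}$] the configuration model with i.i.d.\ degrees $D_i\ge3$ satisfying $\E[D_1^{1+s}]<\infty$ for some $s>0$, with loops deleted and parallel edges either kept or merged.
\end{itemize}
For each $\lambda_2>0$ there is $k$ such that, with probability tending to~$1$, the process on $G_n$ satisfies $\E[\tau]\le n^k$ for all $\lambda_1\ge\lambda_2$ and all initial configurations.
\end{theorem}

Case (ii) contains all power laws with exponent above~$2$. The conclusion also holds for the erased model with exponent in $(1,2)$, because that graph has bounded diameter \cite[Proposition 3.6 and the proof of Lemma 3.7]{FV}.

These bounds do not merely reflect the extinction of both types. The set $\cS_t\cup\cW_t$ contains a contact process of rate $\lambda_2$. From full occupancy, that process survives for an exponential time on the Erd\H{o}s--R\'enyi graph when $\lambda_2$ is large \cite{BNNS}, and on the configuration model with power-law exponent above~$2$ for every $\lambda_2>0$ \cite{MMVY}. In these cases exactly one type is left. We do not determine which one: the analogue of \eqref{eq_winner} for the graphs of Theorem~\ref{thm_networks} remains open.

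\begin{remark}\label{rem_sharp}
The exponential dependence on $\Delta(G)$ cannot be removed, so the mean-field theorem of \cite{PBRF} has no polynomial-time counterpart valid on all graphs. Join two complete graphs on $m$ vertices by a path of $m$ edges, so that $\Delta(G)$ is of order~$m$. Fill one with each type, leave the rest vacant, and take $\lambda_1\le1/4$. An infection entering the path generates on average at most $(2\lambda_1)^j\le2^{-j}$ transmission chains of $j$ further steps inside it. Hence the path is crossed by time $t$ with probability $O(t2^{-m})$. Until then, each type contains a contact process of rate $\lambda_2$ on its own complete graph. So $\tau\ge e^{cm}$ with high probability, for some $c>0$.
\end{remark}

The closest result on networks is that of Fernley and Valesin \cite{FV} for the grass-bushes-trees process, in which one type may overwrite the other. They prove displacement in polynomial time on scale-free graphs when the overwriting type has at least the birth rate of its rival. In that model the dominant type is itself a contact process. In ours each type blocks the other, and neither is Markovian on its own.

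To prove Theorem~\ref{thm_regular} we use the \emph{free paths} of Mountford, Barrios Pantoja and Valesin \cite{MPV}, which carry type~1 wherever type~2 may be. We cut time into blocks, and at the start of each we pretend that type~2 could be anywhere. This makes the blocks independent, at the price of a constant factor per block. The main new estimate, Proposition~\ref{prop_tree}, shows that on the tree any selective advantage repays this factor if the blocks are long enough. Small sets can then be doubled by the method of \cite{MV}, both forwards and backwards in time. A vertex that is weak at a late time has a large backward set, which cannot avoid the strong type.

For Theorem~\ref{thm_general} we first take equal rates, and weight each vertex by the expected number of its descendants at a terminal time. Some vertex always has a substantial weight. While both types are present, either can be steered to that vertex, so each block adds a definite amount to the variance of a bounded martingale. Martingales of this kind are classical for the voter model, see for instance \cite{HP}. Here the true weights depend on the vacant set, and we bound them below by their values under full occupancy.

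Section~\ref{s_prelim} sets up the random graphs and the free paths. Theorem~\ref{thm_regular} is proved in Section~\ref{s_regular}, and Theorems~\ref{thm_general} and~\ref{thm_networks} in Section~\ref{s_general}. The properties of the random graphs used along the way are verified in Section~\ref{s_graphs}.

\section{Preliminaries on random graphs and the two-type contact process}\label{s_prelim}

We write $B(A,r)$ for the set of vertices within distance $r$ of $A$, and $\partial B(x,r)$ for the set at distance exactly $r$ from $x$. The subgraph induced by $U$ is $G[U]$, and $e(U)$ is its number of edges. If all degrees are at most $d$, with $d\ge2$, then $|B(x,r)|\le d^{r+1}$.

\subsection{Configuration model}

The configuration model gives each vertex a prescribed number of half-edges and pairs them uniformly at random. When the degrees are i.i.d.\ we condition on an even sum, keeping only those $n$ for which this is possible. The conditioning event then has probability bounded away from zero. When all degrees equal $d$, the graph is simple with probability bounded away from zero, and given this it is a uniform $d$-regular graph. So events of high probability are unaffected by either conditioning.

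We use the following result of Benjamini, Kozma and Wormald \cite[Lemma 5.3]{BKW}.

\begin{lemma}\label{lem_bkw}
There is $\alpha_0>0$ such that, uniformly over sequences of $n$ degrees in $[3,n^{0.02}]$, the following has probability tending to~$1$ in the configuration model: every vertex set $A$ is joined to its complement by at least $\alpha_0\min\{|A|,n-|A|\}$ edges.
\end{lemma}

\subsection{Free paths}

Fix $\mu\in[\lambda_2,\lambda_1]$ and take independent Poisson processes on $\mathbb R$. Each vertex has \emph{death marks} at rate~$1$. Each oriented edge has \emph{basic arrows} at rate $\mu$ and \emph{selective arrows} at rate $\lambda_1-\mu$. Type~1 gives birth along all arrows. Type~2 gives birth only along basic arrows, each being available to it independently with probability $\lambda_2/\mu$. Births require a vacant target. The \emph{marks at $v$} are the death marks of $v$ and the arrows pointing to $v$. They are independent for distinct~$v$.

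An \emph{infection path} on $[r,t]$ is a right-continuous function $\gamma:[r,t]\to V$ that meets no death mark and jumps only along arrows. It is \emph{basic} if it uses only basic arrows. Let $\eta^r_t$ be the set of endpoints of basic paths on $[r,t]$. Thus $(\eta^r_t)_{t\ge r}$ is a contact process of rate $\mu$ started from full occupancy at time $r$.

\begin{definition}[\cite{MPV}]
An infection path $\gamma$ on $[r,t]$ is \emph{free} if $\gamma(s)\notin\eta^r_{s-}$ at each of its jump times $s$. For $A\subseteq V$, set
\begin{align*}
\Phi_{r,t}(A)&:=\{\gamma(t):\ \gamma\text{ is free on }[r,t],\ \gamma(r)\in A\},\\
\Phi^*_{r,t}(A)&:=\{\gamma(r):\ \gamma\text{ is free on }[r,t],\ \gamma(t)\in A\}.
\end{align*}
\end{definition}

These sets depend only on the marks in $[r,t]$. The next lemma is from \cite[Section 2.2]{MPV}, where it is stated for lattices. We recall the short proof, which applies to any graph of bounded degree.

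\begin{lemma}\label{lem_free}
Let $r\le s\le t$.
\begin{itemize}
\item[$\mathrm{(a)}$] If $r\ge0$, then $\cW_t\subseteq\eta^r_t$ and $\Phi_{r,t}(\cS_r)\subseteq\cS_t$.
\item[$\mathrm{(b)}$] The concatenation of free paths on $[r,s]$ and $[s,t]$ is free on $[r,t]$.
\item[$\mathrm{(c)}$] Each $x\in\eta^r_t$ is the endpoint of a unique free basic path on $[r,t]$.
\end{itemize}
\end{lemma}

The starting point of the path in (c) is the \emph{ancestor} of $x$, denoted $a_{r,t}(x)$. It belongs to $\Phi^*_{r,t}(x)$.

\begin{proof}
Type~2 travels only along basic paths, which gives the first inclusion in (a). Consequently a free path never jumps onto a vertex of type~2, and the second inclusion follows by induction over its jumps. Part (b) holds because $\eta^r_u\subseteq\eta^s_u$ for $u\ge s$.

For (c), go back from $(x,t)$ to the last time that $x$ entered $\eta^r$, cross the arrow responsible, and repeat. Almost surely this reaches time $r$ in finitely many steps, and it traces a free basic path. A free basic path stays in $\eta^r$ and jumps only onto vertices that are just entering $\eta^r$, so there is no other.
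\end{proof}

We also need to create free paths by local events. In a rooted tree, a \emph{leaf} is a vertex without children. A tree with one vertex is its own leaf.

\begin{lemma}\label{lem_corridor}
Suppose that $\mu<\lambda_1$ and that all degrees are at most $d$. Given $k\ge1$ and $L>0$, there is $p(k,L)>0$ with the following property. For every subtree $H$ with root $x$ and height at most $k$, there is an event of probability at least $p(k,L)$, determined by the marks at the vertices of $H$ during $[0,L]$, on which all leaves of $H$ belong to $\Phi^*_{0,L}(x)$.
\end{lemma}

\begin{proof}
Divide $[L/2,L]$ into $k$ equal intervals, and require the following during $[0,L]$:
\begin{itemize}
\item no basic arrow points to a vertex of $H$;
\item the leaves have no death mark;
\item every other vertex of $H$ has a death mark before $L/2$ and none after;
\item every vertex of depth $i\ge1$ sends a selective arrow to its parent in interval number $k-i+1$.
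\end{itemize}
The non-leaves are then outside $\eta^0$ throughout $[L/2,L]$, so the selective arrows form a free path from each leaf to $x$. The probability is bounded below because $H$ has at most $d^{k+1}$ vertices.
\end{proof}

When $H$ is a path rooted at one end, we call this event a \emph{corridor} from the other end to the root. Corridors along vertex-disjoint paths are independent.

\section{Logarithmic exclusion: the case of regular graphs}\label{s_regular}

This section contains the proof of Theorem~\ref{thm_regular}. We keep its hypotheses and fix $\mu$ with
\[
\max\{\lambda_2,\lambda_c(\T_d)\}<\mu<\lambda_1.
\]
Constants may depend on $d$ and the rates, but not on $n$ or on the graph.

\subsection{Graph conditions}

Two features of $G_n$ are needed: it expands, and small sets have many large trees attached to them. Both lemmas below are proved in Section~\ref{ss_graph_regular}.

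\begin{lemma}\label{lem_expansion}
There is $\alpha>0$ such that, with high probability, $|B(A,1)|\ge(1+\alpha)|A|$ for all sets $A$ of at most $n/2$ vertices of $G_n$.
\end{lemma}

Fix an integer $R\ge1$. A \emph{branch} of a set $A$ is a connected component of $G[B(A,2R)\setminus A]$ that is a tree and is joined to $A$ by exactly one edge. The endpoint of this edge in $A$ is the \emph{base} of the branch. Distinct branches are disjoint, although they may share a base.

\begin{lemma}\label{lem_branches}
For every $R$ there is $\delta\in(0,1)$ such that, with high probability, every set $A$ of at most $\delta n$ vertices of $G_n$ has at least $|A|/2$ branches.
\end{lemma}

\begin{definition}
A simple $d$-regular graph on $n$ vertices is \emph{$(R,\delta)$-good} if it has the properties in Lemmas~\ref{lem_expansion} and~\ref{lem_branches}. On such a graph we put $N:=\lfloor\delta n\rfloor$.
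\end{definition}

We take $n$ large enough that $N\ge\delta n/2$.

\subsection{Proof of extinction of the weak type}

The following notion lets us treat the two directions of time together.

\begin{definition}
Let $L>0$. An \emph{$L$-exploration} is a sequence $(X_j)_{j\ge0}$ of vertex sets, adapted to a filtration $(\mathcal F_j)$, such that $X_0$ is deterministic and
\[
X_{j+1}\supseteq\Psi_j(X_j)\qquad\text{for all }j.
\]
Here $\Psi_j$ is an $\mathcal F_{j+1}$-measurable random map, independent of $\mathcal F_j$, and distributed as $\Phi_{0,L}$ or as $\Phi^*_{0,L}$.
\end{definition}

By Lemma~\ref{lem_free}(a), the sequence $(\cS_{jL})_j$ is an $L$-exploration. By Lemma~\ref{lem_free}(b), so is $(\Phi^*_{T-jL,T}(x))_j$ for any vertex $x$ and time $T$, with the filtration running backwards from $T$.

\begin{proposition}\label{prop_growth}
There are $L>0$ and $R\in\mathbb N$ with the following property. For every $\delta\in(0,1)$ there are $c_1,C_1>0$ such that, for $n$ large, every $L$-exploration on an $(R,\delta)$-good graph with $n$ vertices satisfies, for all integers $k\in[C_1\log n,e^{c_1n}]$,
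\begin{align}
&\P(|X_k|\ge N)\ge1-e^{-c_1|X_0|}-e^{-c_1n},\label{eq_growth_a}\\
&\P(X_0,\dots,X_k\text{ are all non-empty},\ |X_k|<N)\le n^{-3}.\label{eq_growth_b}
\end{align}
\end{proposition}

The next two subsections are devoted to this proposition. First we show that two large sets are almost certain to be linked, and deduce the theorem.

\begin{lemma}\label{lem_meet}
Given $L$ and $\delta$, there is $c_2>0$ such that, on an $(R,\delta)$-good graph with $n$ large,
\[
\P(\Phi_{0,L}(A)\cap A'=\varnothing)\le e^{-c_2n}\qquad\text{whenever }|A|,|A'|\ge N.
\]
\end{lemma}

\begin{proof}
Choose $\ell$ with $(1+\alpha)^\ell\delta>2$. By expansion, the $\ell$-neighbourhood of any set of at least $N/2$ vertices has more than $n/2$ vertices. Any two such sets are therefore within distance $2\ell$ of each other. It follows that at least $N/2$ vertices of $A'$ are within distance $2\ell$ of $A$.

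Among these, select at least $N/(2d^{4\ell+1})$ whose mutual distances exceed $4\ell$. Shortest paths from $A$ to the selected vertices are disjoint. Each carries a corridor with probability at least $p(2\ell,L)$, independently of the others, and one corridor suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_regular}]
Take $L,R$ from Proposition~\ref{prop_growth}, and then $\delta$ from Lemma~\ref{lem_branches}. With high probability $G_n$ is $(R,\delta)$-good, and we fix such a realization. Let $k:=\lceil C_1\log n\rceil$ and $T:=(2k+1)L$. For a vertex $x$, consider the two explorations
\[
X_j:=\cS_{jL},\qquad X^*_j:=\Phi^*_{T-jL,T}(x).
\]

Suppose that $\cS_T\ne\varnothing$ and $x\in\cW_T$. Then $X_0,\dots,X_k$ are non-empty. So are $X^*_0,\dots,X^*_k$, because $x\in\eta^{T-jL}_T$ and hence $a_{T-jL,T}(x)\in X_j^*$. Moreover,
\[
\Phi_{kL,(k+1)L}(X_k)\cap X^*_k=\varnothing,
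\]
since otherwise Lemma~\ref{lem_free}(a) would give $x\in\cS_T$.

The sets $X_k$ and $X^*_k$ are independent of the marks in $[kL,(k+1)L]$. Two applications of \eqref{eq_growth_b} and one of Lemma~\ref{lem_meet} therefore give
\[
\P(\cS_T\ne\varnothing,\ x\in\cW_T)\le2n^{-3}+e^{-c_2n}.
\]
Summing over $x$ yields $\P(\tau>T)\le3n^{-2}$ for large $n$, which proves \eqref{eq_exclusion}.

Next apply \eqref{eq_growth_a} to $(X_j)$ at time $\lfloor e^{c_1n}\rfloor$. With $c:=c_1/2$, it shows that $\cS_{\exp(cn)}\ne\varnothing$ with probability at least $1-e^{-c|\cS_0|}-e^{-c_1n}$. If this happens and $\tau\le T$, then $\cW_T=\varnothing$. This proves \eqref{eq_winner}.
\end{proof}

\subsection{Growth on the tree}\label{ss_tree}

We work on $\T_d$, with a distinguished vertex $o$. By self-duality of the contact process, and since $\mu>\lambda_c(\T_d)$,
\begin{equation}\label{eq_rho}
\rho:=\inf_{t\ge0}\P(o\in\eta^0_t)>0.
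\end{equation}
Without selective arrows, $o$ has one ancestor with probability at least $\rho$. We show that with them, the number of vertices that can pass type~1 to $o$ has diverging mean.

\begin{proposition}\label{prop_tree}
On $\T_d$, we have $\E|\Phi_{0,t}(o)|=\E|\Phi^*_{0,t}(o)|\to\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The probability that $y\in\Phi_{0,t}(x)$ depends only on the distance between $x$ and $y$, so the two expectations are equal. Fix $k\ge1$. We first claim that
\begin{equation}\label{eq_sphere}
\E\big|\Phi^*_{0,u}(\partial B(o,k))\big|\ge\rho(d-1)^k\qquad\text{for all }u\ge0.
\end{equation}
For $y\in\partial B(o,k)$, let $T_y$ consist of $y$ and the $d-1$ components of $\T_d\setminus\{y\}$ that do not contain $o$. The ancestor $a_{0,u}(y)$ exists with probability at least $\rho$, and its law is invariant under the automorphisms fixing $y$. So it exists and lies in $T_y$ with probability at least $\rho(d-1)/d$. The $d(d-1)^{k-1}$ sets $T_y$ are disjoint, and \eqref{eq_sphere} follows.

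Now we give the ancestor of $o$ repeated chances to be reached from a whole sphere. Let $p:=p(k,1)$ be as in Lemma~\ref{lem_corridor}, choose $J$ with $(1-p)^J\le\rho/2$, and let $t\ge J$. Let $\mathcal G_j$ be generated by the marks in $[t-j,t]$. For $0\le j<J$, set $x_j:=a_{t-j,t}(o)$ if this ancestor exists. Say that $j$ is a \emph{splitting time} if $x_j$ exists and
\[
\partial B(x_j,k)\subseteq\Phi^*_{t-j-1,t-j}(x_j).
\]

The vertex $x_j$ is determined by $\mathcal G_j$. When it exists, Lemma~\ref{lem_corridor} shows that $j$ is a splitting time with conditional probability at least $p$ given $\mathcal G_j$. Hence the probability that all the $x_j$ exist but no splitting time occurs is at most $(1-p)^J$. All of them do exist on the event $\{o\in\eta_t^{t-J}\}$, which has probability at least $\rho$. So a splitting time occurs with probability at least $\rho/2$.

The event that $j$ is the first splitting time belongs to $\mathcal G_{j+1}$. On this event, Lemma~\ref{lem_free}(b) gives
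\[
\Phi^*_{0,t}(o)\supseteq\Phi^*_{0,t-j-1}(\partial B(x_j,k)).
\]
The marks before time $t-j-1$ are independent of $\mathcal G_{j+1}$. Applying \eqref{eq_sphere} and summing over $j$, we obtain
\[
\E|\Phi^*_{0,t}(o)|\ge\tfrac12\rho^2(d-1)^k\qquad\text{for all }t\ge J.
\]
Since $k$ was arbitrary, the proof is complete.
\end{proof}

We now fix $L$ such that $\E|\Phi_{0,L}(o)|\ge8d+2$ on $\T_d$, and localize this estimate. A \emph{chain} is a sequence of arrows at increasing times in $[0,L]$, each starting at the vertex where the previous one ends. On any $d$-regular graph, write
\[
x\to y\qquad\text{if }y\in\Phi_{0,L}(x)\text{ and no chain of $R$ arrows ends at $y$.}
\]
This forces $x$ and $y$ to be at distance less than $R$.

The event $\{x\to y\}$ can be evaluated within $G[B(y,R)]$. Indeed, a chain of $R$ arrows ending at $y$ lies in this ball. If there is none, every infection path to $(y,L)$ stays in the ball. So does any basic path that could stop it from being free, since the arrows of that basic path, followed by the remaining arrows of the path to $y$, form a chain ending at $y$.

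On $\T_d$, let $\kappa(j):=\P(x\to y)$ for $x,y$ at distance $j$. A chain of $R$ arrows ends at $y$ with probability at most $(d\lambda_1L)^R/R!$, which tends to zero. By monotone convergence, we can fix $R$ so that $\sum_y\P(o\to y)\ge8d+1$. Discarding the term $y=o$ and dividing by $d$ gives
\begin{equation}\label{eq_kappa}
\sum_{j=1}^{R-1}(d-1)^{j-1}\kappa(j)\ge8.
\end{equation}
These are the values of $L$ and $R$ in Proposition~\ref{prop_growth}.

\subsection{Growth on good graphs}

Let $G$ be $(R,\delta)$-good. Call a vertex $y$ \emph{tame} if $G[B(y,R)]$ is a tree, and let $\mathcal T$ be the set of tame vertices. If $y$ is tame and $x$ is at distance $j<R$ from it, then $\P(x\to y)=\kappa(j)$.

\begin{lemma}\label{lem_tame}
Let $\Gamma$ be a branch of $A$ with base $x$, and let $1\le j\le R$. Then $\Gamma$ has $(d-1)^{j-1}$ vertices at distance $j$ from $x$. They are all tame if $j=R$, or if $x$ is tame.
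\end{lemma}

\begin{proof}
A shortest path from a vertex of $\Gamma$ to $A$ stays in $\Gamma$ until it steps to $x$. A vertex of $\Gamma$ at distance less than $2R$ from $A$ has all its $d$ neighbours in $\Gamma\cup\{x\}$. These two facts give the count.

Let $y\in\Gamma$ be at distance $j$ from $x$. Then $B(y,R)\subseteq B(A,2R)$, and no cycle of $G[B(A,2R)]$ meets $\Gamma$. Any cycle in $G[B(y,R)]$ thus lies in $B(y,R)\setminus\Gamma\subseteq B(x,R-j)$. This set contains no cycle if $j=R$ or if $x$ is tame.
\end{proof}

\begin{lemma}\label{lem_step}
There are $\theta\in(0,1)$ and $c_0>0$ such that the following holds, for $\Psi$ equal to $\Phi_{0,L}$ or $\Phi^*_{0,L}$ and for every $A$ with $1\le|A|\le N$.
\begin{itemize}
\item[$\mathrm{(a)}$] We have $\P(|\Psi(A)\cap\mathcal T|<\theta|A|)\le e^{-c_0|A|}$.
\item[$\mathrm{(b)}$] If $A\subseteq\mathcal T$, then $\P(|\Psi(A)\cap\mathcal T|<2|A|)\le e^{-c_0|A|}$.
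\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose $m\ge|A|/(2d)$ branches with distinct bases. In each, take a path from the base to a vertex at distance $R$, which is tame. These paths are disjoint. Consider corridors along them, directed away from $A$ if $\Psi=\Phi_{0,L}$ and towards $A$ otherwise. With $p:=p(R,L)$, we find that $|\Psi(A)\cap\mathcal T|$ dominates a $\mathrm{Bin}(m,p)$ variable. This is smaller than $mp/2$ with probability at most $e^{-mp/8}$, so we may take $\theta:=p/(4d)$.

For (b), let $Z$ count the tame vertices $y$ such that $x\to y$ for some $x\in A$. In the case $\Psi=\Phi^*_{0,L}$, use $y\to x$ instead. Then $Z\le|\Psi(A)\cap\mathcal T|$. By Lemma~\ref{lem_tame} and \eqref{eq_kappa}, each branch contributes at least $8$ to $\E[Z]$. Hence $\E[Z]\ge4|A|$.

Put $M:=d^{2R+1}$. The variable $Z$ is a function of the marks at the vertices of $B(A,2R)$, of which there are at most $M|A|$. Changing the marks at one vertex $v$ affects only relations between vertices of $B(v,2R)$, so it changes $Z$ by at most $M$. The bounded differences inequality \cite{McD} gives
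\[
\P(Z<2|A|)\le\exp\Big\{-\frac{2(2|A|)^2}{M|A|\cdot M^2}\Big\}=\exp\Big\{-\frac{8|A|}{M^3}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_growth}]
We define an \emph{attempt}, launched at time $j$ from a set $A_0\subseteq X_j$ with $1\le|A_0|\le N$. Let
\[
s_1:=\lceil\theta|A_0|\rceil,\qquad s_{i+1}:=\min\{2s_i,N\}.
\]
Step $i\ge1$ succeeds if $\Psi_{j+i-1}(A_{i-1})$ contains at least $s_i$ tame vertices. In that case $A_i$ consists of $s_i$ of them, chosen by a fixed rule, and $A_i\subseteq X_{j+i}$. The attempt stops at its first failed step. It becomes \emph{established} when a step with $s_i=N$ succeeds, which takes at most $i_0:=\lceil\log_2N\rceil+1$ steps.

By Lemma~\ref{lem_step}, given the past, step~$1$ fails with probability at most $e^{-c_0s_1}$, and step $i+1$ with probability at most $e^{-c_0s_i}$. The attempt thus becomes established with probability at least
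\begin{equation}\label{eq_established}
(1-e^{-c_0s_1})\prod_{i\ge0}\big(1-e^{-c_02^is_1}\big)\ge1-e^{-c's_1}.
\end{equation}
Such a constant $c'>0$ exists because the left-hand side is positive for every $s_1\ge1$, and is $1-O(e^{-c_0s_1})$ as $s_1\to\infty$. Once the attempt is established, the probability that one of its next $e^{c_1n}$ steps fails is at most
\begin{equation}\label{eq_maintained}
e^{c_1n}e^{-c_0N}\le e^{-c_1n},
\end{equation}
provided that $c_1\le c_0\delta/4$.

To obtain \eqref{eq_growth_a}, we may assume $X_0\ne\varnothing$. Launch one attempt at time $0$, from $\min\{|X_0|,N\}\ge\delta|X_0|/2$ vertices of $X_0$. Then \eqref{eq_established} and \eqref{eq_maintained} give the bound, if $c_1$ is small enough and $C_1\log n\ge i_0$.

For \eqref{eq_growth_b} we use restarts. Launch an attempt from a single vertex of $X_0$. Whenever an attempt fails before being established, immediately launch another from a single vertex of the current set $X_j$. Stop if that set is empty.

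For one such attempt, let $F$ be the event that it fails before being established, and let $I$ be the index of the failed step. Conditionally on the past at its launch,
\[
\P(F)\le e^{-c'},\qquad\P(F,\ I=i)\le\exp\{-c_02^{i-2}\}\quad\text{for }i\ge2.
\]
So there are $u>0$ and $\vartheta<1$, independent of $n$, for which the conditional expectation of $e^{uI}\mathbf 1_F$ is at most $\vartheta$. Let $\Sigma$ be the total number of steps in all attempts that fail before being established. Summing over the number of these attempts gives $\E[e^{u\Sigma}]\le\sum_{m\ge0}\vartheta^m$. Thus, for $C_1$ large and $k\ge C_1\log n$,
\[
\P(\Sigma>k-i_0)\le\frac{e^{-u(k-i_0)}}{1-\vartheta}\le\frac1{2n^3}.
\]

If $\Sigma\le k-i_0$ and $X_0,\dots,X_k$ are non-empty, then an attempt is launched at time $\Sigma$ and is established by time $k$. In that case $|X_k|\ge N$, unless a later step fails. By \eqref{eq_maintained}, the probability of such a failure is at most $e^{-c_1n}\le1/(2n^3)$.
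\end{proof}

\section{Polynomial exclusion: the case of general degrees}\label{s_general}

We turn to Theorems~\ref{thm_general} and~\ref{thm_networks}. In this section $\mu=\lambda_2=:\lambda$, and constants in the bounds for the process depend only on $\lambda$.

\subsection{Graph conditions}

Only one property of the random graphs is needed. It is proved in Section~\ref{ss_graph_general}.

\begin{lemma}\label{lem_diameter}
For each of the models in Theorem~\ref{thm_networks} there is $K>0$ such that, with high probability, $G_n$ is connected and $\Delta(G_n)\le K\log n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_networks}]
On the event in Lemma~\ref{lem_diameter}, Theorem~\ref{thm_general} gives $\E[\tau]\le n^{CK}$.
\end{proof}

From now on $G$ is a fixed connected graph on $n\ge2$ vertices, and $\Delta:=\Delta(G)\ge2\log2$. A path attaining the minimum in the definition of $\Delta$, for its endpoints, is called \emph{optimal}. It has at most $\Delta/\log2\le2\Delta$ vertices.

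Simple random walk follows a given optimal path from its starting point with probability at least $e^{-\Delta}$. So at most $e^\Delta$ vertices can be reached from a fixed vertex by optimal paths of any one length. It follows that
\begin{equation}\label{eq_n_delta}
n\le2\Delta e^\Delta\le e^{2\Delta}.
\end{equation}

\subsection{Equal birth rates}

Assume in this subsection that $\lambda_1=\lambda_2$, so that there are no selective arrows. Let $b:=4\Delta$. We begin by showing that the type of any chosen vertex can be controlled without changing the rest of the configuration.

\begin{lemma}\label{lem_control}
There is $C_2>0$ such that the following holds with $p:=e^{-C_2\Delta}$. Let $\xi_0$ contain both types, and let $w$ be a vertex. There are events $E_1,E_2$, determined by the marks in $[0,b]$ and of probability at least $p$, such that $\xi_b(w)=i$ on $E_i$. Moreover, the conditional laws of $\xi_b$ given $E_1$ and given $E_2$ can be coupled so as to agree at every vertex other than $w$.
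\end{lemma}

\begin{proof}
A \emph{transfer} along an edge from $v$ to $v'$ is the following event, in a time interval of length $\theta:=1/\deg v'$:
\begin{itemize}
\item $v$ has no death mark, and $v'$ has exactly one;
\item exactly one arrow points to $v'$, and it lies on the chosen edge and comes after that death mark.
\end{itemize}
If $v$ is occupied at the start, then $v$ and $v'$ both have its type at the end. The probability of a transfer is
\[
\tfrac12\cdot e^{-\theta}\cdot\theta e^{-\theta}\cdot\lambda\theta e^{-\lambda}\ge(1+\deg v')^{-C_3},
\]
for a constant $C_3$. Consecutive transfers along part of an optimal path therefore have probability at least $e^{-C_3\Delta}$.

Pick vertices $z_1,z_2$ of types $1,2$, and an optimal path from $z_1$ to $w$. Let $z$ be the last vertex of this path that belongs to $\{z_1,z_2\}$, and let $z'$ be the other one. The part of the path from $z$ to $w$ avoids $z'$, and in particular $z'\ne w$. Take also an optimal path from $z'$ to $w$, and let $y$ be its penultimate vertex. We prescribe three consecutive stages, the last ending at time $b$.
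\begin{enumerate}
\item Transfers are made along the first path, from $z$ to $w$.
\item Transfers are made along the second path, from $z'$ to $y$. Meanwhile $w$ has no death mark.
\item During an interval of length $1/\deg w$, no arrow leaves $w$ and $y$ has no death mark. In one event, there are no marks at $w$ in this interval. In the other, there is a transfer from $y$ to $w$.
\end{enumerate}
Either of the first two stages may be empty. The three together last at most $4\Delta=b$. We also require that $z$ has no death mark from time $0$ until stage~1 begins, and that $z'$ has none from time $0$ until stage~1 ends.

After stage~2, the vertex $w$ has the initial type of $z$, and $y$ has the initial type of $z'$. The two alternatives in stage~3 thus leave $w$ with the two different types, and we name the events $E_1,E_2$ accordingly. Apart from the transfers, the requirements have probability at least $e^{-3b-2-2\lambda}$ and are independent of the transfers. This gives $\P(E_i)\ge e^{-C_2\Delta}$.

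Finally, the two events impose identical conditions on everything except the marks at $w$ during stage~3. We can couple the two conditional laws so that all other marks agree. No arrow leaves $w$ in that stage, so the final configurations agree away from $w$.
\end{proof}

Next we measure how much the type of one vertex matters at a later time. Define
\[
u_s(\xi):=\E\big[|\cS_s|\ \big|\ \xi_0=\xi\big],\qquad
h_s(w):=\E\big|\{x\in\eta^0_s:\ a_{0,s}(x)=w\}\big|,\qquad
q(s):=\P(\eta^0_s\ne\varnothing).
\]
The function $q$ is non-increasing. Since $\sum_wh_s(w)=\E|\eta^0_s|$, we have
\begin{equation}\label{eq_max_weight}
\max_wh_s(w)\ge q(s)/n.
\end{equation}

\begin{lemma}\label{lem_weight}
If $\xi(w)=1$, and $\xi'$ is obtained from $\xi$ by changing the type of $w$ to $2$, then $u_s(\xi)-u_s(\xi')\ge h_s(w)$. In particular, $u_s(\xi)\ge h_s(w)$.
\end{lemma}

\begin{proof}
Run both processes with the same marks. They have the same occupied set at all times, and each occupied vertex inherits its type from the same initial vertex in both. So every vertex of type~1 in the second process has type~1 in the first. As the rates are equal, Lemma~\ref{lem_free}(a) applies to both types. Every $x$ with $a_{0,s}(x)=w$ therefore has type~1 in the first process and type~2 in the second.
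\end{proof}

\begin{proposition}\label{prop_neutral}
Let $m:=\lceil8n^4/p\rceil$ and $T_1:=mb$. If $\lambda_1=\lambda_2$, then $\P(\tau>jT_1)\le2^{-j}$ for every $j\in\mathbb N$ and every initial configuration.
\end{proposition}

\begin{proof}
By the Markov property it suffices to treat $j=1$. Let $f:=\P(\tau>T_1)$, and note that $f\le q(T_1)$ by Lemma~\ref{lem_free}(a). Let $\mathcal F_k$ be generated by the marks in $[0,kb]$, and consider the martingale
\[
M_k:=\E\big[|\cS_{T_1}|\ \big|\ \mathcal F_k\big]=u_{T_1-kb}(\xi_{kb}),\qquad0\le k\le m.
\]

Fix $k<m$. By \eqref{eq_max_weight}, there is a vertex $w$ with $h_{T_1-(k+1)b}(w)\ge f/n$. Condition on $\mathcal F_k$, suppose that $\tau>kb$, and apply Lemma~\ref{lem_control} to $w$ in the interval $[kb,(k+1)b]$. By the coupling in that lemma and by Lemma~\ref{lem_weight}, the conditional means of $M_{k+1}$ given $E_1$ and given $E_2$ differ by at least $f/n$. One of them differs from $M_k$ by at least $f/(2n)$. Jensen's inequality now gives
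\[
\E\big[(M_{k+1}-M_k)^2\ \big|\ \mathcal F_k\big]\ge\frac{pf^2}{4n^2}\qquad\text{on }\{\tau>kb\}.
\]
This event has probability at least $f$. Since $|\cS_{T_1}|\in[0,n]$, summing over $k$ yields
\[
\frac{n^2}4\ge\operatorname{Var}|\cS_{T_1}|\ge m\cdot f\cdot\frac{pf^2}{4n^2}.
\]
Hence $f^3\le n^4/(mp)\le1/8$.
\end{proof}

\subsection{Unequal birth rates}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Let $\lambda_1\ge\lambda_2$. Let $(\cS^0_t,\cW^0_t)$ be the process with the same initial configuration and the same marks, except that it ignores selective arrows. It has equal rates, and
\begin{equation}\label{eq_monotone}
\cS^0_t\subseteq\cS_t,\qquad\cW_t\subseteq\cW^0_t\qquad\text{for all }t.
\end{equation}
Indeed, death marks and selective arrows clearly preserve these inclusions. Consider a basic arrow. If it adds a vertex to $\cS^0$, then its source is in $\cS$ and its target is not in $\cW$, so the target ends up in $\cS$. If it adds a vertex to $\cW$, then its source is in $\cW^0$ and its target is not in $\cS^0$, so the target ends up in $\cW^0$.

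Set $T_2:=\lceil\log_2(4n^2/p)\rceil\,T_1$. We claim that, from every configuration containing both types,
\begin{equation}\label{eq_one_round}
\P(\cW_{T_2}=\varnothing)\ge\frac p{4n^2}.
\end{equation}
If $q(T_2)\le1/2$, this follows from $\cW_{T_2}\subseteq\eta^0_{T_2}$. Otherwise, \eqref{eq_max_weight} provides a vertex $w$ with $h_{T_2-b}(w)\ge1/(2n)$. By Lemma~\ref{lem_control}, we have $w\in\cS^0_b$ with probability at least $p$. Lemma~\ref{lem_weight} then gives $\E|\cS^0_{T_2}|\ge p/(2n)$, and so
\[
\P(\cS^0_{T_2}\ne\varnothing)\ge\frac p{2n^2}.
\]
By Proposition~\ref{prop_neutral}, the sets $\cS^0_{T_2}$ and $\cW^0_{T_2}$ are both non-empty with probability at most $p/(4n^2)$. Subtracting and using \eqref{eq_monotone} proves \eqref{eq_one_round}.

Iterating \eqref{eq_one_round}, we get $\E[\tau]\le4n^2T_2/p$. By \eqref{eq_n_delta} and the definitions of $p$ and $T_2$, this is at most $e^{C\Delta}$.
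\end{proof}

\section{Proof of graph conditions}\label{s_graphs}

It remains to verify the three lemmas on random graphs. None of them involves the process.

\subsection{Proofs of statements from Section~\ref{s_regular}}\label{ss_graph_regular}

\begin{proof}[Proof of Lemma~\ref{lem_expansion}]
A vertex outside $A$ receives at most $d$ edges from $A$. So Lemma~\ref{lem_bkw} gives the result with $\alpha=\alpha_0/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_branches}]
Let $M:=d^{2R+1}$ and $\epsilon:=1/(4M)$. We first recall the standard fact that, for some $\beta>0$, with high probability
\begin{equation}\label{eq_sparse}
e(U)\le(1+\epsilon)|U|\qquad\text{whenever }|U|\le\beta n.
\end{equation}
In the configuration model, fix a set $U$ of size $u\le n/4$ and pair its half-edges one at a time. There are at most $du$ pairings, and each stays inside $U$ with conditional probability at most $2u/n$. The expected number of sets of size $u$ that violate \eqref{eq_sparse} is thus at most
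\[
\Big(\frac{en}u\Big)^u\,2^{du}\Big(\frac{2u}n\Big)^{(1+\epsilon)u}=\Big[e\,2^{d+1}\Big(\frac{2u}n\Big)^\epsilon\Big]^u.
\]
Choose $\beta\le1/4$ so that the bracket is at most $1/2$ for $u\le\beta n$. The sum over $1\le u\le\beta n$ then tends to zero by dominated convergence.

Assume \eqref{eq_sparse} and set $\delta:=\beta/M$. Let $|A|\le\delta n$ and $U:=B(A,2R)$, so that $|U|\le M|A|\le\beta n$. For a component $\Gamma$ of $G[U\setminus A]$, let $j(\Gamma)\ge1$ be the number of edges joining it to $A$, and put
\[
x(\Gamma):=e(\Gamma)+j(\Gamma)-|\Gamma|\ge j(\Gamma)-1.
\]
Then $x(\Gamma)=0$ exactly when $\Gamma$ is a branch. For every other component, $j(\Gamma)\le2x(\Gamma)$. Counting the edges of $G[U]$ gives
\[
e(A)+\sum_\Gamma x(\Gamma)=e(U)-|U|+|A|\le\epsilon|U|+|A|\le\tfrac54|A|.
\]
Counting the half-edges at $A$ gives
\[
d|A|=2e(A)+\sum_\Gamma j(\Gamma)\le\tfrac52|A|+\#\{\text{branches of }A\}.
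\]
Since $d\ge3$, there are at least $|A|/2$ branches.
\end{proof}

\subsection{Proofs of statements from Section~\ref{s_general}}\label{ss_graph_general}

\begin{proof}[Proof of Lemma~\ref{lem_diameter}]
\emph{Case} (i). With high probability, the largest component has diameter less than $K_1\log n$ for some constant $K_1$ \cite{RW}. Fix a sequence of $k\le K_1\log n+1$ distinct vertices. If it forms a path, its degrees sum to at most $2k+2Y$, where $Y$ counts the other edges touching it. The variable $Y$ is independent of the presence of the path, and is dominated by $\mathrm{Bin}(kn,a/n)$. In particular $\E[e^Y]\le e^{2ak}$.

The expected number of paths on $k$ vertices with $Y\ge K_2\log n$ is therefore at most
\[
n^k(a/n)^{k-1}e^{2ak}n^{-K_2}\le n^{1-K_2}(ae^{2a})^k.
\]
For $K_2$ large, the sum over $k\le K_1\log n+1$ tends to zero. As $\log(1+x)\le x$, we conclude that $\Delta(G_n)=O(\log n)$ with high probability.

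\emph{Case} (ii). We use the vertex splitting of \cite[proof of Lemma 4.1]{FV}, and add a bound on the degrees met along short paths. By the law of large numbers there is $K_3\ge1$ such that, with high probability,
\[
\sum_iD_i(1+D_i)^s\le K_3n.
\]
Condition on such a degree sequence. Split vertex $i$ into $\lfloor D_i/3\rfloor$ \emph{pieces}, each holding $3$, $4$ or $5$ of its half-edges. The uniform pairing defines a configuration model $\widehat G_n$ on the pieces, whose number lies between $n$ and $K_3n$. By Lemma~\ref{lem_bkw}, with high probability $\widehat G_n$ is an expander of bounded degree. It is then connected, with diameter less than $K_4\log n$ for some constant $K_4$.

Give each piece $v$ of vertex $i$ the weight $g(v):=(1+D_i)^s$, so that $\sum_vg(v)\le K_3n$. There are at least $3n$ half-edges. Hence, for $n$ large, a given sequence of $k\le K_4\log n+1$ distinct pieces forms a path with probability at most $(25/n)^{k-1}$. Summing over the self-avoiding paths $\pi$ of $\widehat G_n$ with $k$ vertices,
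\[
\E\Big[\sum_\pi\prod_{v\in\pi}g(v)\Big]\le(K_3n)^k(25/n)^{k-1}\le n(25K_3)^k.
\]
The total over $k\le K_4\log n+1$ is polynomial in $n$. By Markov's inequality there is $K_5$ such that, with high probability, all these paths satisfy $\prod_{v\in\pi}g(v)\le n^{K_5}$.

Given two vertices of $G_n$, join a piece of one to a piece of the other by a shortest path in $\widehat G_n$. Project this path to $G_n$ and erase its loops. The result is a self-avoiding path along which $\sum_i\log(1+D_i)\le(K_5/s)\log n$. Deleting loops and merging parallel edges can only lower the degrees, so $\Delta(G_n)\le(K_5/s)\log n$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BKW} I.~Benjamini, G.~Kozma and N.~Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45 (2014), 383--407.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.} 49 (2021), 244--286.

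\bibitem{BKM} R.~van de Bovenkamp, F.~Kuipers and P.~Van Mieghem. Domination-time dynamics in susceptible-infected-susceptible virus competition on networks. \emph{Phys. Rev. E} 89 (2014), 042818.

\bibitem{CS} J.~T.~Cox and R.~B.~Schinazi. Survival and coexistence for a multitype contact process. \emph{Ann. Probab.} 37 (2009), 853--876.

\bibitem{DN} R.~Durrett and C.~Neuhauser. Coexistence results for some competition models. \emph{Ann. Appl. Probab.} 7 (1997), 10--45.

\bibitem{FV} J.~Fernley and D.~Valesin. Competitive displacement in the grass-bushes-trees process on a scale-free network. arXiv:2610.20984 (2026).

\bibitem{HP} Y.~Hassin and D.~Peleg. Distributed probabilistic polling and applications to proportionate agreement. \emph{Inform. and Comput.} 171 (2001), 248--268.

\bibitem{LS} S.~Lalley and W.~Su. Contact processes on random regular graphs. \emph{Ann. Appl. Probab.} 27 (2017), 2061--2097.

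\bibitem{Lig} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{LL} F.~Lopes and M.~Luczak. Extinction time for the weaker of two competing SIS epidemics. \emph{Ann. Appl. Probab.} 30 (2020), 2880--2922.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{MPV} T.~Mountford, P.~L.~Barrios Pantoja and D.~Valesin. The asymmetric multitype contact process. \emph{Stochastic Process. Appl.} 129 (2019), 2783--2820.

\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} 126 (2016), 1974--2013.

\bibitem{MV} J.-C.~Mourrat and D.~Valesin. Phase transition of the contact process on random regular graphs. \emph{Electron. J. Probab.} 21 (2016), paper 31.

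\bibitem{Neu} C.~Neuhauser. Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91 (1992), 467--506.

\bibitem{PBRF} B.~A.~Prakash, A.~Beutel, R.~Rosenfeld and C.~Faloutsos. Winner takes all: competing viruses or ideas on fair-play networks. In \emph{Proceedings of the 21st International Conference on World Wide Web}, 2012, 1037--1046.

\bibitem{RW} O.~Riordan and N.~Wormald. The diameter of sparse random graphs. \emph{Combin. Probab. Comput.} 19 (2010), 835--926.

\end{thebibliography}

\end{document}
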